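\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\alg}{ALG}
\DeclareMathOperator{\opt}{OPT}

\title{On Short Proofs for Randomized Matching in the Online Preemptive Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiplunkar, Tirodkar and Vishwanathan~\cite{ctv} gave an online preemptive algorithm for maximum cardinality matching (MCM) which uses two random bits, and proved that it is $\frac{28}{15}$-competitive on growing trees. We give a short proof that the same algorithm is in fact $\frac{16}{9}$-competitive. The dual variable of a vertex is given by a formula in the number of matchings and the number of matched edges at that vertex. The cost of the dual solution is bounded by counting the leaves of a forest.

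We also shorten the proof of their second main result, that no randomized local algorithm for maximum weight matching (MWM) has a competitive ratio below $3+2\sqrt2$. All proofs are self-contained.
\end{abstract}

\section{Introduction}

In the online preemptive model for matching, the edges of a graph arrive in a sequence. An algorithm holds a matching. It may take the new edge, at the price of dropping the edges that conflict with it, and an edge that is refused or dropped never returns. The algorithm is \emph{$\alpha$-competitive} if $\mathbb{E}[\alg]\geq\opt/\alpha$ on every input fixed in advance. Here $\alg$ and $\opt$ are the sizes (for MCM) or the weights (for MWM) of its matching and of an optimal one.

The best deterministic ratios are $2$ for MCM and $3+2\sqrt2\approx5.828$ for MWM, the latter by results of McGregor~\cite{mcgregor} and Varadaraja~\cite{varadaraja}. With randomness, Epstein et al.~\cite{epstein} obtained $5.356$ for MWM. Chiplunkar, Tirodkar and Vishwanathan~\cite{ctv} considered MCM on \emph{growing trees}, where each edge after the first attaches a new leaf. Their main theorem~\cite[Theorem 2.2]{ctv} says that a certain algorithm with four matchings, Algorithm~\ref{four} below, is $\frac{28}{15}$-competitive. The proof excludes a configuration on three consecutive vertices, ranks the vertices, and passes charge along the tree by an induction with six cases. Tirodkar and Vishwanathan~\cite{tv} extended this method to trees revealed in any order, with ratio $\frac{64}{33}$.

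Later improvements use other algorithms, and say nothing about Algorithm~\ref{four}. On forests and without preemption, Buchbinder, Segev and Tkach~\cite{bst} obtained $\frac95$, and Bosek et al.~\cite{bosek} the optimal $\frac74$. With preemption, Jiang and Zhang~\cite{jz} obtained the optimal $\frac32$ on growing trees by rounding a fractional algorithm. Theirs is the simplest earlier argument we know for a ratio below two. Its rounding tosses fresh coins throughout the run.

In this paper, we prove the main theorem of~\cite{ctv} for the original algorithm, with the better constant $\frac{16}{9}$. We keep the primal-dual framework, but need no ranks and pass no charge along the tree. An equal split of the primal charge falls short only at two kinds of vertices, both of degree at least three. A forest with many such vertices has many leaves, and the leaves can afford to pay the difference.

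If one only wants \emph{some} algorithm with two random bits and ratio at most $\frac{28}{15}$, then one paragraph is enough. We give it in Section~\ref{sec_three}, by removing the rounding step from the argument of~\cite{jz}.

The second main result of~\cite{ctv} is a lower bound for randomized local algorithms for MWM. In Section~\ref{sec_lb}, we prove it on the graph of~\cite{ctv} with a simpler choice of weights, which removes the nested limits from the proof. We do not revisit the results of~\cite{ctv} on paths and on $\theta$-structured graphs.

\section{Barely Random Algorithms for MCM}

Both algorithms in this section update a few matchings $M_i$ deterministically, and follow one of them, drawn at the start. The \emph{multiplicity} $m(e)$ of an edge is the number of these matchings that contain it. We write a new edge as $e=(u,v)$, where $v$ is the new leaf, and call its processing a \emph{step at $u$}. For the first edge, $u$ is either end point.

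We use weak duality in the following form. If $y\geq0$ and $y_u+y_v\geq k$ for every revealed edge $(u,v)$, then $\sum_v y_v\geq k\cdot\opt$. This follows by summing over an optimal matching.

\subsection{The Four-Matching Algorithm on Growing Trees}

\begin{algorithm}[H]
\caption{The algorithm of~\cite{ctv}}\label{four}
\begin{enumerate}
\item Start with empty matchings $M_1,\dots,M_4$, and follow one chosen uniformly at random.
\item When $e=(u,v)$ arrives:
\begin{enumerate}
\item \textbf{Augment.} Put $e$ in every $M_i$ in which $u$ is free.
\item \textbf{Switch.} For $i=2,3,4$ in turn, if $e\notin M_i$, replace the edge of $M_i$ at $u$ by $e$ when this lowers $\sum_{j\neq k}|M_j\cap M_k|$.
\end{enumerate}
\end{enumerate}
\end{algorithm}

Let $F$ be the forest of edges with positive multiplicity. The \emph{degree} $d(v)$ always means the degree in $F$. The \emph{load} $\ell(v)=\sum_{e\ni v}m(e)$ is the number of matchings covering $v$, so $d(v)\leq\ell(v)\leq4$.

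The sum in the switching rule equals $\sum_g m(g)(m(g)-1)$, taken over all edges $g$. Hence a matching switches from $g$ to $e$ exactly when $m(g)\geq m(e)+2$ at its turn. This gives the following complete list of steps at $u$. The first two columns show the positive multiplicities of the old edges at $u$, in increasing order.
\begin{center}
\begin{tabular}{l|l|c|c}
Before & After & $m(e)$ after & $d(u)$ after\\\hline
none & none & 4 & 1\\
$(1)$ & $(1)$ & 3 & 2\\
$(2)$, $(3)$ or $(4)$ & $(2)$ & 2 & 2\\
$(1,1)$ & $(1,1)$ & 2 & 3\\
$(1,2)$, $(1,3)$ or $(2,2)$ & $(1,2)$ & 1 & 3\\
$(1,1,1)$ or $(1,1,2)$ & $(1,1,1)$ & 1 & 4\\
$(1,1,1,1)$ & $(1,1,1,1)$ & 0 & 4
\end{tabular}
\end{center}
Observe that $\ell(u)=4$ after a step at $u$. Also, no edge ever leaves $F$, so degrees never decrease.

\begin{lemma}\label{degree}
Every edge $e$ has an end point of degree at least $4-m(e)$.
\end{lemma}
\begin{proof}
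Consider the last step in which $e$ arrived or lost a matching, say a step at $u$. The table gives $m(e)+d(u)\geq4$ after this step. From then on, $m(e)$ is fixed and $d(u)$ does not decrease.
\end{proof}

At the end of the input, let $n_k$ be the number of vertices of degree $k$. Call a vertex $v$ \emph{poor} if it ends with $d(v)=\ell(v)=3$, and let $b$ be the number of poor vertices. The next lemma blames each of them on a neighbor of degree four. A related observation is used in the proof of~\cite[Lemma 2.1]{ctv} to exclude the configuration mentioned earlier.

\begin{lemma}\label{poor}
$b\leq n_4$.
\end{lemma}
\begin{proof}
Call an edge \emph{firm} if it lies in at least two of $M_1,M_3,M_4$. We claim that only a step of type $(1,1,2)$ can destroy firmness. The other steps with a switch have types $(2,2)$, $(3)$, $(4)$ and $(1,3)$. Recall that $M_2$ is tried first. In type $(2,2)$, it is therefore the only matching to switch. In the other three types, the losing edge gives up $M_2$ if it has it, and keeps two matchings, so it is firm afterwards. This proves the claim.

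In a step of type $(1,1,2)$ at $u$, exactly one edge $(u,w)$ loses a matching. Say that $u$ \emph{marks} $w$. The step raises $d(u)$ from $3$ to $4$, so at most $n_4$ vertices are ever marked.

Now let $w$ be poor. Just after $d(w)$ became $2$, the two edges of $F$ at $w$ shared all four matchings, so one of them was firm. This edge ends with multiplicity one. By the claim, it lost a matching in a step of type $(1,1,2)$. That step was at its other end point, since $d(w)$ never reaches $4$. Hence $w$ is marked.
\end{proof}

\begin{theorem}\label{main}
Algorithm~\ref{four} is $\frac{16}{9}$-competitive, and hence $\frac{28}{15}$-competitive, for MCM on growing trees.
\end{theorem}
\begin{proof}
\textbf{Dual variables.} At the end of the input, set
\[
y_v=2\ell(v)+\begin{cases}
-1&\text{if } d(v)=1,\\
2&\text{if $v$ is poor},\\
1&\text{if } d(v)=4,\\
0&\text{otherwise.}
\end{cases}
\]
Thus $y_v\geq0$ for all $v$. Every vertex of degree three has $y_v=8$, and every vertex of degree four has $y_v=9$.

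\textbf{Cost.} The non-isolated vertices of a forest have average degree at most two, so $n_1\geq n_3+2n_4$. Since $b\leq n_3$, and $b\leq n_4$ by Lemma~\ref{poor}, we get $n_1\geq2b+n_4$. Therefore
\[
\sum_v y_v\leq2\sum_v\ell(v)=4\sum_{i=1}^4|M_i|=16\,\mathbb{E}[\alg].
\]

\textbf{Feasibility.} Let $e$ be any revealed edge. By Lemma~\ref{degree}, we may name its end points $u$ and $v$ so that $d(u)\geq4-m(e)$. Both $y_u$ and $y_v$ are at least $2m(e)-1$.
\begin{itemize}
\item If $m(e)=0$, then $d(u)=4$, so $y_u+y_v\geq9+0$.
\item If $m(e)=1$, then $d(u)\geq3$, so $y_u+y_v\geq8+1$.
\item If $m(e)=2$, then $d(u)\geq2$ and $\ell(u)\geq3$, so $y_u+y_v\geq6+3$.
\item If $m(e)\geq3$, then $y_u+y_v\geq5+5$.
\end{itemize}
Weak duality now gives $9\opt\leq16\,\mathbb{E}[\alg]$.
\end{proof}

Appendix~\ref{examples} shows that the order of the switches matters, and that the constant cannot be lowered below $\frac{12}{7}$.

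\subsection{A Three-Matching Algorithm on Growing Trees}\label{sec_three}

This subsection is independent of the previous one. The update rule and the dual variables are those of Jiang and Zhang~\cite[Section 4.1]{jz}, whose fractions are multiples of $\frac13$. We run the rule on three actual matchings, so there is nothing to round. We also keep $M_1$ greedy, which lets two random bits suffice.

\begin{algorithm}[H]
\caption{Three matchings, two random bits}\label{three}
\begin{enumerate}
\item Start with empty matchings $M_1,M_2,M_3$, and follow them with probabilities $\frac12,\frac14,\frac14$ respectively.
\item When $e=(u,v)$ arrives, each old edge at $u$ keeps only its lowest-numbered matching, if it has any. The edge $e$ takes all the remaining matchings.
\end{enumerate}
\end{algorithm}

\begin{theorem}
Algorithm~\ref{three} is $\frac85$-competitive for MCM on growing trees.
\end{theorem}
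\begin{proof}
Call the edges that arrive in steps at $u$ the \emph{child edges} of $u$, and let $y_u$ be their total multiplicity at the end. The first child edge of a vertex receives at least two matchings, the second receives at least one, and each keeps one for good. Consider a child edge $(u,v)$ of $u$. If $u$ and $v$ have at least two child edges in total, it follows that $y_u+y_v\geq2$. Otherwise $(u,v)$ is a first child edge that no later edge touches, and $y_u\geq2$. So $|M_1|+|M_2|+|M_3|=\sum_uy_u\geq2\opt$. Also $|M_1|\geq\frac12\opt$, as $M_1$ is the greedy maximal matching. Adding the two bounds gives $4\,\mathbb{E}[\alg]\geq\frac52\opt$.
\end{proof}

\section{Lower Bound for MWM}\label{sec_lb}

Following~\cite{ctv}, a \emph{randomized local algorithm} is specified by three functions $f_0,f_1,f_2$. Suppose a new edge of weight $w$ conflicts with $k$ edges of the current matching, of weights $w_1,\dots,w_k$. Then, whatever the past, it is accepted with probability $f_k(w_1,\dots,w_k,w)$.

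\begin{theorem}[{\cite[Theorem 3.1]{ctv}}]\label{local}
If a randomized local algorithm for MWM is $\beta$-competitive, then $\beta\geq3+2\sqrt2$.
\end{theorem}

As in~\cite{ctv}, the constant comes from a recurrence of Varadaraja~\cite{varadaraja}. We include a proof, by the standard device of comparing consecutive ratios.

\begin{lemma}\label{sequence}
Let $c\geq1$ and $x_1,x_2,\ldots>0$. If $cx_n\geq\sum_{i=1}^{n+1}x_i+x_{n+1}$ for all $n\geq1$, then $c\geq3+2\sqrt2$.
\end{lemma}
\begin{proof}
Let $S_n=x_1+\dots+x_n$. For $n\geq2$, let $r_n=S_n/S_{n-1}$, and let $r=\inf_n r_n\geq1$. The hypothesis reads $c(S_n-S_{n-1})\geq2S_{n+1}-S_n$. Dividing by $S_n$ gives $c+1\geq2r_{n+1}+c/r_n\geq2r+c/r_n$ for all $n\geq2$. Hence $c+1\geq2r+c/r\geq2\sqrt{2c}$. So $c^2-6c+1\geq0$, and $c\geq1$ forces $c\geq3+2\sqrt2$.
\end{proof}

\subsection{Thresholds of local algorithms}

Fix a $\beta$-competitive randomized local algorithm and a number $q>1$. An input with a single edge shows that $\beta\geq1$ and that $f_0(w)>0$ for all $w>0$. The proof in~\cite{ctv} compares switching probabilities with a parameter that later tends to zero. We only ask whether they are zero.

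\begin{lemma}\label{threshold}
For every $x>0$, there is $x'>0$ with $f_1(x,x')>0$ and $f_1(x,x'/q)=0$.
\end{lemma}
\begin{proof}
If $f_1(x,w)=0$, reveal a star with many edges of weight $x$ followed by one of weight $w$. As the star grows, $\mathbb{E}[\alg]$ tends to $x$, so $w\leq\beta x$. If $f_1(x,w)>0$, reveal a star with one edge of weight $x$ followed by many of weight $w$. Now $\mathbb{E}[\alg]$ tends to $w$, so $w\geq x/\beta$. Hence the set of integers $k$ with $f_1(x,q^k)>0$ is nonempty and bounded below. Take $x'=q^k$ for the least such $k$.
\end{proof}

Let $x_0=1$, and obtain $x_{i+1}$ from $x_i$ by Lemma~\ref{threshold}. This sequence stays fixed from now on.

\subsection{The adversarial input}

Given $n,N\geq1$, take layers $A_0,\dots,A_{n+2}$ of $N$ vertices each. In phase $i=0,\dots,n$, the vertices of $A_i$ take turns. In the turn of $a$, reveal the edges from $a$ to all of $A_{i+1}$, with weight $x_i$. Then reveal a \emph{pendant} edge from $a$ to a new vertex, with weight $x_{i+1}/q$. A last phase $n+1$ does the same from $A_{n+1}$ to $A_{n+2}$, but reuses the weights $x_n$ and $x_{n+1}/q$. The pendant edges form a matching, so
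\begin{equation}\label{optbound}
\opt\geq\frac Nq\left(\sum_{i=1}^{n+1}x_i+x_{n+1}\right).
\end{equation}

\subsection{Analysis}

\begin{lemma}\label{algbound}
On this input, $\mathbb{E}[\alg]\leq Nx_n+C$, where $C$ does not depend on $N$.
\end{lemma}
\begin{proof}
For $i\leq n$, say that $a\in A_i$ \emph{fails} if it is not matched into $A_{i+1}$ when its pendant edge arrives. Say that $a\in A_{n+1}$ fails if it is free at that moment. A vertex that does not fail rejects its pendant edge, because $f_1(x_i,x_{i+1}/q)=0$ for all $i$. If such a vertex lies in $A_i$ with $1\leq i\leq n$, it also keeps no edge to $A_{i-1}$. So the final matching consists of edges at failed vertices, and at most $N$ edges of weight $x_n$ that meet $A_{n+1}$.

Let $p>0$ be the least of the numbers $f_0(x_i)$ and $f_1(x_i,x_{i+1})$ for $0\leq i\leq n$. When the $j$th vertex $a$ of a layer starts its turn, at least $N-j+1$ vertices of the next layer are free. To fail, $a$ must reject all its edges to that layer, and if $a\in A_{n+1}$ it must also start free. Until $a$ accepts an edge, each edge to a free vertex is then accepted with probability at least $p$. Hence $a$ fails with probability at most $(1-p)^{N-j+1}$. The expected number of failed vertices is thus at most $(n+2)/p$. Since the weights do not depend on $N$, the lemma follows.
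\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Combine $\beta\,\mathbb{E}[\alg]\geq\opt$ with (\ref{optbound}) and Lemma~\ref{algbound}, divide by $N$, and let $N\to\infty$. This gives $\beta q\,x_n\geq\sum_{i=1}^{n+1}x_i+x_{n+1}$ for all $n\geq1$. By Lemma~\ref{sequence}, $\beta q\geq3+2\sqrt2$. As $q>1$ was arbitrary, $\beta\geq3+2\sqrt2$.
\end{proof}

\appendix
\section{Two Examples for Algorithm~\ref{four}}\label{examples}

These examples are not needed for the proofs above.

\subsection{Example showing that the switching order matters}

Reveal a path $v_0,\dots,v_n$ in order, with $n\geq2$. Every edge gets multiplicity two. Then attach a leaf to each of $v_1,\dots,v_{n-1}$, in order. Suppose that, instead of trying $M_2$ first, the step at $v_i$ always took a matching from $(v_{i-1},v_i)$. All these steps would have type $(2,2)$, and $\mathbb{E}[\alg]$ would stay at $n/2$, while $\opt\geq n-1$. So any proof of a ratio below two must use the order of the switches, as Lemma~\ref{poor} does.

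\subsection{Example showing that the ratio is at least $\frac{12}{7}$}

Let $x$ be a leaf whose edge has multiplicity one. A star with three edges provides such a leaf. Using new vertices, reveal
\[
(x,y),\ (y,z),\ (z,w),\ (y,y'),\ (x,x_1),\ (x,x_2),\ (x,x_3).
\]
The second step puts $(y,z)$ in $M_2$, so the fourth takes $M_2$ from $(y,z)$. By the table, the seven edges end with multiplicities $1,1,2,1,1,1,0$, and older edges are unaffected. Thus $\mathbb{E}[\alg]$ grows by $\frac74$. Now repeat the construction at the leaf $x_1$. The edges $(z,w)$, $(y,y')$ and $(x,x_3)$ of all the rounds form a matching. After $k$ rounds, $\opt\geq3k$ and $\mathbb{E}[\alg]=1+\frac{7k}{4}$, so the competitive ratio is at least $\frac{12}{7}$.

\end{document}
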